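\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\K}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cyc}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dir}{dir}

\begin{document}

\title[Complexes satisfying the spectral recursion]{The Laplacian
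spectral recursion: a classification in dimension two, and
obstructions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duval proved that matroid complexes and shifted complexes satisfy a
common recursion for Laplacian eigenvalues, and asked for the class of
all complexes that satisfy it. We determine this class in dimension at
most two. A complex belongs to it if and only if it avoids three
configurations, one on four vertices and two on six. It follows that,
in these dimensions, the recursion by itself forces Laplacian
integrality and is inherited by deletions and contractions.

In arbitrary dimension, we settle the question for flag complexes and
for a class of complexes indexed by the subsets of a cube, where the
recursion holds exactly for the lopsided subsets. This gives a new
minimal obstruction in every dimension. The main tool is a criterion,
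in terms of cycles and boundaries, for all vertex-weighted eigenvalues
to be sums of weights.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Matroid complexes \cite{KRS} and shifted complexes \cite{DR} have
integer Laplacian eigenvalues. Building on a recursion of Kook
\cite{Kook}, Duval \cite{Duval} proved that both also satisfy the
{\em spectral recursion}
\begin{equation}\label{eq:rec}
S_\Delta=qS_{\Delta-e}+qtS_{\Delta/e}+(1-q)S_{(\Delta-e,\Delta/e)}
\qquad\text{for every vertex $e$.}
\end{equation}
Here $\Delta-e$ is the deletion and $\Delta/e$ is the contraction (the
link). The generating function $S(t,q)$ of a complex or pair has one
term $t^kq^\lambda$ for each eigenvalue $\lambda$ of
$\partial\partial^*+\partial^*\partial$ on reduced (or relative)
$(k-1)$-chains. Duval asked which complexes satisfy \eqref{eq:rec}. He
raised the possibility that they are closed under deletion and
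contraction, and suggested imposing Laplacian integrality as a further
condition.

Our main result (Theorem \ref{th:main}) answers his question in
dimension at most two. Let $P_4$ be the path with three edges, and
define two sets of triangles by
\begin{align*}
\cX&=\{123,124,125,126,134,234\}\cup\{135,246\},\\
\cY&=\{123,124,125,126,134,234\}\cup\{136,145,146,235,236,245\}.
\end{align*}
{\em A complex of dimension at most two satisfies \eqref{eq:rec} if and
only if neither its graph nor any vertex link has an induced $P_4$, and
there are no six vertices on which its triangles are exactly a copy of
$\cX$ or of $\cY$.} We assume neither integrality nor anything about
deletions and contractions. Both come out as consequences.

The proof has two parts, and each begins with a result valid in all
dimensions. Call a complex {\em linear} if, when its vertices are
weighted, each Laplacian eigenvalue is the total weight of a set of
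vertices. Linear complexes satisfy \eqref{eq:rec}. Theorem
\ref{th:split} characterizes them by the position of the cycles of a
link relative to the boundaries of a deletion. Duval's theorems follow
from it in a few lines (Corollary \ref{th:old}). In the other
direction, Lemma \ref{th:local} writes the first possible failure of
\eqref{eq:rec} as a sum over the smallest non-linear minors. At a single
vertex the terms of this sum can have either sign. For each of our three
obstructions, however, their total over all vertices is positive.

The obstructions belong to a larger picture. To any subset $R$ of the
$r$-dimensional cube we attach an $(r-1)$-dimensional complex. It
satisfies \eqref{eq:rec} exactly when $R$ is lopsided in the sense of
Lawrence \cite{Lawrence} (Theorem \ref{th:cube}). Thus no finite list of
obstructions can serve in all dimensions (Corollary \ref{th:infinite}).
We do not obtain a full classification in dimension three or more.
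There we prove that the three obstructions are still excluded, and we
treat flag complexes. The general case remains as Conjecture
\ref{conj}.

The closest earlier work, besides \cite{Duval}, is Duval's extension
\cite{Duval:rel} of the recursion to shifted pairs and to certain matroid
pairs. Samper \cite{Samper} studied classes containing both matroids and
shifted complexes. Weighted spectra were found by Denham \cite{Denham}
for matroids, and by Duval, Klivans, and Martin \cite{DKM} for shifted
complexes. Graphs without an induced $P_4$, or {\em cographs}, are known
to be Laplacian integral \cite{Merris}. Gupta \cite{Gupta} has used a
spectral moment to count local failures of shiftedness, in a spirit
similar to Lemma \ref{th:local}.

Section \ref{se:families} restates the recursion one dimension at a
time, and Section \ref{se:linear} gives the criterion for linearity.
Section \ref{se:cubes} treats the complexes built from cubes, and
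Section \ref{se:two} proves the classification. Higher dimensions are
discussed in Section \ref{se:higher}.

\section{Laplacians of families}\label{se:families}

A {\em $k$-family} $\K$ is a collection of $k$-subsets of a finite
ground set $E$. Its deletion $\K-e=\{F\in\K\colon e\notin F\}$ and
contraction $\K/e=\{F-e\colon e\in F\in\K\}$ have ground set $E-e$. A
{\em minor} is the result of any sequence of these operations, possibly
the empty one. Thus, for $S\subseteq E$, there is one minor on $S$ for
each choice of the subset of $E\setminus S$ to be contracted. For a
complex $\Delta$, let $\Delta^k$ be the family of its $k$-element faces.

Give $e\in E$ the weight $x_e=s_e^2$, and put $x(A)=\sum_{e\in A}x_e$.
The exterior algebra $\Lambda=\Lambda\mathbb R^E$ has an orthonormal
basis $\{[F]\colon F\subseteq E\}$. Let $\delta$ be left multiplication
by $\sum s_e[e]$, and let $\partial=\delta^T$. Then
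\begin{equation}\label{eq:clifford}
\delta\partial+\partial\delta=x(E)I.
\end{equation}
Let $C(\K)$ be the span of $\{[F]\colon F\in\K\}$, let $L(\K)$ be the
principal submatrix of $\delta\partial$ indexed by $\K$, and set
$$
\psi_\K(z,x)=\det(z-L(\K)).
$$
Changing the sign of $s_e$ conjugates $L(\K)$ by a diagonal matrix, so
$\psi_\K$ is a homogeneous polynomial in $z$ and $x$. The usual
boundary map is the case $x=\one$. For positive weights, $\partial$ is
conjugate to the usual boundary map by $\diag(\prod_{e\in F}s_e)$. More
generally, for $x\geq0$, the nullity of $L(\K)$ depends only on which
weights vanish.

Fix $e$, and identify $C(\K)$ with $C(\K-e)\oplus C(\K/e)$ by
$(u,v)\mapsto u+[e]\wedge v$. Sort the $(k-1)$-sets into those containing
$e$, those in $\K/e$, and the rest. Then
\begin{equation}\label{eq:block}
\partial|_{C(\K)}=\begin{pmatrix}0&a\\ b&s_eI\\ c&0\end{pmatrix},
\end{equation}
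where $a,b,c$ do not involve $s_e$. Put $W_e(\K)=c^Tc$ and
$\psi^e_\K(z,x)=\det(z-W_e(\K))$.

\begin{lemma}\label{th:ends}
Setting $x_f=0$ turns $\psi_\K$ into $\psi_{\K-f}\psi_{\K/f}$, and, if
$f\neq e$, turns $\psi^e_\K$ into $\psi^e_{\K-f}\psi^e_{\K/f}$. As a
polynomial in $x_e$, the leading term of $\psi_\K$ is
$(-x_e)^{\abs{\K/e}}\psi^e_\K$.
\end{lemma}
\begin{proof}
When $x_f=0$, each matrix is block diagonal according to whether a face
contains $f$. For the last claim, \eqref{eq:block} gives
$$
\psi_\K=\det(z-x_e-a^Ta)\,
\det\bigl(z-c^Tc-b^Tb-x_eb^T(z-x_e-a^Ta)^{-1}b\bigr),
$$
and the second factor tends to $\det(z-c^Tc)$ as $x_e\to\infty$.
\end{proof}

\begin{definition}
The {\em defect} of $\K$ at $e$ is the power series in $1/z$
$$
\D_e(\K;z,x)=\log\frac{\psi_\K(z,x)\;\psi^e_\K(z-x_e,x)}
{\psi_\K(z-x_e,x|_{x_e=0})\;\psi^e_\K(z,x)}.
$$
We say $\K$ {\em satisfies the spectral recursion} if
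$\D_e(\K;z,\one)=0$ for all $e\in E$. We say $\K$ is {\em linear} if
$\psi_\K$ is a product of factors $z-x(A)$ with $A\subseteq E$. A complex
$\Delta$ is linear if every $\Delta^k$ is.
\end{definition}

\begin{lemma}\label{th:levels}
A complex $\Delta$ satisfies \eqref{eq:rec} if and only if every family
$\Delta^k$ satisfies the spectral recursion.
\end{lemma}
\begin{proof}
Take $x=\one$, and write $\sigma(M)=\tr(q^M-I)$. The non-zero spectrum
of $\partial\partial^*+\partial^*\partial$ is the union of the non-zero
spectra of its two summands. So the coefficient of $t^k$ in $S_\Delta$ is
$$
\sigma(L(\Delta^k))+\sigma(L(\Delta^{k+1}))+\abs{\Delta^k},
$$
and similarly for $\Delta-e$ and $\Delta/e$. The matrix $c$ of
\eqref{eq:block} differs from the boundary matrix of
$(\Delta-e,\Delta/e)$ only by zero rows and columns. So the coefficient
for the pair is
$$
\sigma(W_e(\Delta^k))+\sigma(W_e(\Delta^{k+1}))
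+\abs{\Delta^k-e}-\abs{\Delta^{k+1}/e}.
$$
The two sides of \eqref{eq:rec} therefore differ by
$\sum_k(d_k+d_{k+1})t^k$, where
$$
d_k=\tr q^{L(\Delta^k)}-q\tr q^{L(\Delta^k-e)}-q\tr q^{L(\Delta^k/e)}
-(1-q)\tr q^{W_e(\Delta^k)}.
$$
Since $d_k=0$ for large $k$, the difference vanishes if and only if every
$d_k$ does. Finally, $d_k=0$ says that the numerator and denominator
defining $\D_e(\Delta^k;z,\one)$ have the same multiset of roots.
\end{proof}

\begin{lemma}\label{th:linear}
A linear family is Laplacian integral, has only linear minors, and has
$\D_e=0$ for all $e$ and all weights.
\end{lemma}
\begin{proof}
Integrality is the case $x=\one$, and minors are covered by Lemma
\ref{th:ends}. By the same lemma, $\psi^e_\K$ is the product of those
factors $z-x(A)$ of $\psi_\K$ with $e\notin A$. Whether or not $e\in A$,
the contributions of $z-x(A)$ to $\D_e$ cancel.
\end{proof}

The next lemma lets us pass from the unweighted recursion for one family
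to information about its minors.

\begin{lemma}\label{th:local}
Suppose every minor of $\K$ on fewer than $m$ elements is linear. Then
$$
[z^{-m}]\D_e(\K;z,\one)=\sum_{\cN}[z^{-m}]\D_e(\cN;z,\one),
$$
where $\cN$ runs over the minors on $m$-element ground sets containing
$e$.
\end{lemma}
\begin{proof}
The coefficient $h(x)=[z^{-m}]\D_e(\K;z,x)$ is a homogeneous polynomial
of degree $m$ that vanishes at $x_e=0$. Let $e\in S\subseteq E$. By Lemma
\ref{th:ends}, setting all weights outside $S$ to zero turns $\D_e(\K)$
into the sum of the defects of the minors on $S$. This sum is zero if
$\abs S<m$. Hence each monomial of $h$ is a product of $m$ distinct
variables, one of which is $x_e$. Its coefficient is obtained by
restricting to those variables.
\end{proof}

\section{Linear families}\label{se:linear}

In this section we characterize linear families. The key point is that,
once all proper minors are linear, only the eigenvalues $x(A)$ with
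$\abs A=1$ need attention. The others are forced by a rigidity property
of symmetric pencils.

For positive weights, define two subspaces of $\Lambda^{k-1}$:
$$
Z_e=C(\K/e)\cap\ker\partial,\qquad B_e=\partial C(\K-e).
$$
After rescaling, these are the ordinary cycles of $\K/e$ and boundaries
of $\K-e$, under the inner product in which the faces are orthogonal and
$[F]$ has squared length $1/\prod_{f\in F}x_f$.

\begin{definition}
The family $\K$ {\em splits at $e$} if, for all positive weights, the
orthogonal projection onto $Z_e$ maps $B_e$ into $B_e$. Equivalently,
$Z_e=(Z_e\cap B_e)\oplus(Z_e\cap B_e^\perp)$.
\end{definition}

\begin{theorem}\label{th:split}
A family is linear if and only if each of its minors splits at each
element.
\end{theorem}
\begin{proof}
Suppose $\K$ is linear. By Lemma \ref{th:linear}, it is enough to show
that $\K$ splits at $e$. Write
$\partial|_{C(\K)}=\partial'+s_e\iota$, as in \eqref{eq:block}, and let
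$s_e\to0$. By first-order perturbation theory, the singular values that
tend to zero are $s_e\gamma+o(s_e)$, where $\gamma$ runs over the
singular values of the compression of $\iota$ to a map
$\ker\partial'\to(\im\partial')^\perp$. The non-zero $\gamma$ are the
non-zero singular values of the orthogonal projection
$Z_e\to B_e^\perp$. Linearity forces $\gamma\in\{0,1\}$, so $\K$ splits.

For the converse, we use induction on $\abs E$, so all proper minors
are linear. Let $\tilde\psi$ be what remains of $\psi_\K$ after removing
all factors $z-x(A)$, and suppose $\tilde\psi\neq1$. Let $\nu(A)$ be the
multiplicity of $z=0$ as a root of $\tilde\psi$ when the weights vanish
on $A$ and are positive elsewhere. This depends only on $A$, because the
nullity of $L(\K)$ does. In particular $\nu(\emptyset)=0$, while
$\nu(E)>0$.

{\em Step 1: $\nu(\{e\})=0$.} For positive weights, $u+[e]\wedge v$ is a
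cycle exactly when $v\in Z_e$ and $\partial u=-s_ev$. So setting $x_e=0$
raises the nullity of $L(\K)$ by
$$
d=\dim Z_e-\dim(Z_e\cap B_e)=\dim(Z_e\cap B_e^\perp).
$$
If $v\in Z_e\cap B_e^\perp$, then $av=0$ and $b^Tv=0$ in
\eqref{eq:block}, so $[e]\wedge v$ is an eigenvector with eigenvalue
$x_e$. Thus $(z-x_e)^d$ divides $\psi_\K$, and this factor accounts for
the whole rise in nullity.

{\em Step 2: the sum of the small roots.} Choose $A$ minimal with
$\nu=\nu(A)>0$, so that $\abs A\geq2$. Fix positive weights outside $A$.
For small complex weights on $A$, exactly $\nu$ roots
$\lambda_1,\dots,\lambda_\nu$ of $\tilde\psi$ are near zero, and their
symmetric functions are holomorphic.

Let $e\in A$. At $x_e=0$, the polynomial $\tilde\psi$ divides
$\psi_{\K-e}\psi_{\K/e}$, so each small root is $x(A')$ for some
$A'\subseteq A-e$. Then $\nu(A'\cup e)>0$, so $A'=A-e$. Hence
$\sum\lambda_j=\nu x(A)$ on each hyperplane $x_e=0$ with $e\in A$. These
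hyperplanes contain all the coordinate axes, since $\abs A\geq2$. So the
linear part of $\sum\lambda_j$ is $\nu x(A)$.

If $A=E$, then $\sum\lambda_j=\nu x(E)$ by homogeneity. For positive
weights each root is at most $x(E)$, by \eqref{eq:clifford}, so each
equals $x(E)$. This contradicts the definition of $\tilde\psi$. We may
therefore assume that $\beta=\sqrt{x(E\setminus A)}$ is positive.

{\em Step 3: rigidity.} Fix positive weights on $A$ as well, and then
replace $s_e$ by $\tau s_e$ for $e\in A$, where $\tau$ is small and
complex. By Step 2,
$$
\sum\lambda_j=\nu\tau^2x(A)+O(\tau^4).
$$
For real $\tau$ the $\lambda_j$ are non-negative. Their $i$th elementary
symmetric function therefore vanishes to order at least $2i$, and so
$\lambda_j=O(\tau^2)$ for complex $\tau$ too. Put
$$
\mu_j=\tau^{-1}\Bigl(\sqrt{\beta^2+\tau^2x(A)-\lambda_j}-\beta\Bigr).
$$
The power sums of the $\mu_j$ are holomorphic near $0$, each $\mu_j$ is
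$O(\tau)$, and $\sum\mu_j=O(\tau^3)$.

Let $H$ be the symmetric matrix on $C(\K)\oplus\Lambda^{k+1}$ whose
off-diagonal blocks are $\delta|_{C(\K)}$ and its transpose, and whose
diagonal blocks are zero. Write $H=H_0+\tau H_1$, with $H_0,H_1$ real.
By \eqref{eq:clifford}, $\|H_0\|\leq\beta$, and $H^2$ acts on $C(\K)$ as
$\beta^2+\tau^2x(A)-L(\K)$. The spectrum of $H$ is symmetric about zero,
so $\beta+\tau\mu_j$ is an eigenvalue of $H$. That is, $\mu_j$ is an
eigenvalue of
$$
H_1-\tau^{-1}(\beta-H_0).
$$
Since $\beta-H_0$ is positive semidefinite, $\Imag\mu_j\geq0$ whenever
$\Imag\tau>0$.

A non-zero holomorphic function with a multiple zero at the origin
cannot have non-negative imaginary part on an upper half-disc. Thus
$\sum\mu_j=0$, and so every $\mu_j$ is real when $\Imag\tau>0$. Then
$\sum\mu_j^2$ is holomorphic and real on an open set, hence constant,
hence zero. So $\lambda_j=\tau^2x(A)$ for an open set of $\tau$. As
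$\tilde\psi$ is a polynomial, it has the root $\tau^2x(A)$ for all $\tau$,
including $\tau=1$. The positive weights were arbitrary, so $z-x(A)$
divides $\tilde\psi$, a contradiction.
\end{proof}

A family certainly splits at $e$ if one of $Z_e,B_e$ contains the other.
This already recovers the main theorems of \cite{Duval}, together with
the known form of the weighted eigenvalues \cite{Denham,DKM}.

\begin{corollary}\label{th:old}
Matroid complexes, shifted families, and shifted complexes are linear.
\end{corollary}
\begin{proof}
The classes of families involved are closed under minors. Let $\K$
consist of the independent $k$-sets of a matroid $M$. If $M-e$ has rank
less than $k$, then $B_e=0$. Otherwise the independence complex of $M-e$,
being pure and shellable, has no reduced homology in dimension $k-2$, so
$Z_e\subseteq B_e$.

Now let $\K$ be shifted, with least element $1$. Then
$B_1\subseteq Z_1$. If $e\neq1$ and $v\in Z_e$, then
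$[1]\wedge v\in C(\K-e)$ has boundary $s_1v$, so $Z_e\subseteq B_e$.
\end{proof}

\section{Families built from cubes}\label{se:cubes}

We next study families whose defects can be computed. Subsection
\ref{su:det} reduces their spectra to a Varchenko determinant, and
Subsection \ref{su:lop} finds the leading term of its logarithm.

\subsection{A determinant}\label{su:det}

Split $E=\{1,\dots,2r\}$ into blocks $E_i=\{2i-1,2i\}$. The {\em type} of
an $r$-set $F$ is $(\abs{F\cap E_1},\dots,\abs{F\cap E_r})$. Let $\cQ$
consist of the sets of type $(1,\dots,1)$, regarded as the vertices of an
$r$-cube, with antipodal map $-F=E\setminus F$. Let $\cL$ consist of the
$r$-sets of lexicographically larger type; this family is shifted. For
$R\subseteq\cQ$, define
$$
\K_R=\cL\cup R.
$$
If $R$ is an antipodal pair, then $\K_R$ is $P_4$ for $r=2$ and $\cX$ for
$r=3$. The complement of an antipodal pair in the $3$-cube gives $\cY$.

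Let $V_i=\left(\begin{smallmatrix}1&\rho_i\\\rho_i&1\end{smallmatrix}\right)$
and $V=V_1\otimes\dots\otimes V_r$, indexed by $\cQ$. The principal
submatrix $V_R$ is the {\em Varchenko matrix} \cite{Varchenko} of $R$. Its
determinant is a polynomial in the variables $u_i=\rho_i^2$. If $R$
contains $n_i$ edges of the cube in direction $i$, put
$$
\phi_R(u)=\log\det V_R-\sum_in_i\log(1-u_i).
$$

\begin{lemma}\label{th:det}
Let $z_i=z-x(E_1\cup\dots\cup E_{i-1})$. There are integers $m_A$ such
that
$$
\psi_{\K_R}=\exp(\phi_R(u))\prod_A(z-x(A))^{m_A},\qquad\text{where }
u_i=\frac{x_{2i-1}x_{2i}}{(z_i-x_{2i-1})(z_i-x_{2i})}.
$$
\end{lemma}
\begin{proof}
We may take $z$ large. Since $ss^T$ has rank one, the $r$th exterior
power of $I-ss^T/z$ is $I-\delta\partial/z$. Block elimination gives
$I-ss^T/z=gJg^T$. Here $g$ is block lower triangular with identity blocks
on the diagonal, and $J$ is block diagonal with blocks
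$J_i=I-s_{E_i}s_{E_i}^T/z_i$.

Row $F$ of $\Lambda^rg$ has a $1$ on the diagonal, and its other non-zero
entries are in columns of larger type. So the rows indexed by $\K_R$ are
supported on $\K_R$, where they form a unitriangular matrix. Also,
$\Lambda^rJ$ preserves types, and acts on $C(\cQ)$ as $\bigotimes J_i$.
Comparing with the case $R=\emptyset$,
$$
\psi_{\K_R}=z^{\abs R}\,\psi_\cL\,\det\bigl(\textstyle\bigotimes J_i\bigr)_R.
$$
The diagonal entries of $J_i$ are $(z_i-x_e)/z_i$ for $e\in E_i$. Scaling
them symmetrically to $1$ turns $J_i$ into $V_i$, with $\rho_i^2=u_i$. The
lemma follows, since $\cL$ is linear and
$1-u_i=z_iz_{i+1}/((z_i-x_{2i-1})(z_i-x_{2i}))$.
\end{proof}

\subsection{Lopsided sets}\label{su:lop}

Write $\dir C$ for the set of directions of a face $C$ of the cube. Call
$C$ {\em bad} for $R$ if $R\cap C$ is invariant under the antipodal map of
$C$, but is neither empty nor all of $C$. The set $R$ is {\em lopsided} if
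no face is bad; this is one of the equivalent descriptions in
\cite{Lawrence}. Part (a) below is a case of the known factorization for
complexes of oriented matroids \cite{HKK}. We prove it directly because
part (b) needs the inverse matrix.

\begin{lemma}\label{th:varch}
\begin{enumerate}
\item[(a)] If $R$ is lopsided, then $\phi_R=0$.
\item[(b)] Suppose $\cQ$ is the only bad face. Then the coefficient of
$u_1\cdots u_r$ in $\phi_R$ is $-b$ for a positive integer $b$. If $R$ or
its complement is an antipodal pair, then $b=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a face $C$, let $N_C$ be $\bigotimes_{i\in\dir C}(V_i^{-1}-I)$ on
$C\times C$ and zero elsewhere. Let $N_R=\sum_{C\subseteq R}N_C$. Since
$(V_i^{-1}-I)V_i=I-V_i$, we have, for $F\in R$ and $G\in\cQ$,
\begin{equation}\label{eq:NV}
(N_RV)(F,G)=\chi_R(F,G)V(F,G),\qquad
\chi_R(F,G)=\sum_{F\in C\subseteq R\cap[F,G]}(-1)^{\dim C},
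\end{equation}
where $[F,G]$ is the smallest face containing $F$ and $G$.

(a) We claim that $N_R=V_R^{-1}$; the case $r=0$ is trivial. By induction
on $r$, we have $\chi_R(F,G)=0$ for $F,G\in R$ unless $F=\pm G$. For
$G\in R$, let $\epsilon(G)=\chi_R(-G,G)$ if $-G\in R$, and $\epsilon(G)=0$
otherwise. Then
$$
(V_RN_RV_R)(F,G)=V(F,G)+\rho_1\cdots\rho_r\,V(F,-G)\,\epsilon(G).
$$
This matrix is symmetric, and $V(F,-G)=V(G,-F)$, so $\epsilon$ is
constant. A non-zero constant would give $R=-R$, and hence $R=\cQ$. But
then $\epsilon=(1-1)^r=0$. This proves the claim.

The derivative of $\log\det V_R$ with respect to $\rho_i$ is therefore
$\sum_{C\subseteq R}\tr(N_C\,dV/d\rho_i)$. Since $\tr(I-V_j)=0$, only edges
in direction $i$ contribute, and each contributes the derivative of
$\log(1-u_i)$. So $\phi_R=0$.

(b) Some edge of the cube has exactly one end in $R$; say it has
direction $1$. Regard the two halves of $R$ in this direction as subsets
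$R_0,R_1$ of the $(r-1)$-cube. They are lopsided, and $R_1=-R_0\neq R_0$.
Let $V'=V_2\otimes\dots\otimes V_r$, with submatrices $V'_{ij}$ on
$R_i\times R_j$. By taking a Schur complement, the coefficient of $u_1$ in
$\phi_R$ is $\abs{R_0\cap R_1}-h$, where
$$
h=\tr\bigl((V'_{00})^{-1}V'_{01}(V'_{11})^{-1}V'_{10}\bigr)
=\sum_{F\in R_0,\,G\in R_1}\chi_{R_0}(F,G)\chi_{R_1}(G,F)V'(F,G)^2
$$
by \eqref{eq:NV}. Thus $h$ has degree at most one in each $u_j$. By (a),
$\phi_R$ vanishes when any $u_j$ does. Hence
$h=\abs{R_0\cap R_1}+b\,u_2\cdots u_r$.

To find $b$, put $\rho_j=\cos2\alpha_j$. Then $V'$ is the Gram matrix of
the vectors $\bigotimes_j(\cos\alpha_j,\pm\sin\alpha_j)$. So
$h=\tr\Pi_0\Pi_1$, where $\Pi_i$ is the orthogonal projection onto the
span of the vectors indexed by $R_i$. Take $\tan\alpha_j=\tau^{2^j}$.
Since $R_1=-R_0$, the two spans are the images of one fixed subspace under
$\diag(\tau^{n(S)})$ and $\diag((-1)^{\abs S}\tau^{n(S)})$, where
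$S\subseteq\{2,\dots,r\}$ and $n(S)=\sum_{j\in S}2^j$. These exponents are
distinct, so an echelon basis shows that both spans tend to the same
coordinate subspace as $\tau\to0$. Thus $h\to\abs{R_0}$ while all
$u_j\to1$, and $b=\abs{R_0\setminus R_1}$.
\end{proof}

\subsection{The spectral recursion for these families}

\begin{theorem}\label{th:cube}
For $R\subseteq\cQ$, the following are equivalent: $R$ is lopsided; $\K_R$
is linear; $\K_R$ satisfies the spectral recursion.
\end{theorem}
\begin{proof}
If $R$ is lopsided, then Lemmas \ref{th:det} and \ref{th:varch} show that
the polynomial $\psi_{\K_R}$ is a product of forms $z-x(A)$. The recursion
then follows from Lemma \ref{th:linear}.

Otherwise, let $d\geq2$ be the least dimension of a bad face. Setting
$u_j=0$ turns $\phi_R$ into the sum of the series for the two halves of
$R$ in direction $j$. So Lemma \ref{th:varch} shows that each monomial of
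$\phi_R$ involves at least $d$ variables, and that the part of degree $d$ is
$$
-\sum_Cb_C\prod_{j\in\dir C}u_j,\qquad b_C>0,
$$
summed over the bad faces of dimension $d$.

Let $e\in E_i$, and give every other element weight $1$. For $x_e=1$, each
$u_j$ is asymptotic to $z^{-2}$. For $x_e=0$ the same holds, except that
$u_i=0$. As $x_e\to\infty$, the vector $u$ tends to
$$
u^e=\bigl(u_1,\dots,u_{i-1},-1/(z-2i+1),0,\dots,0\bigr).
$$
By Lemmas \ref{th:ends} and \ref{th:det},
$\psi^e_{\K_R}=\exp(\phi_R(u^e))\prod_{A\not\ni e}(z-x(A))^{m_A}$. Moreover,
$$
\phi_R(u^e)=z^{1-2d}\sum_{\max\dir C=i}b_C+O(z^{-2d}).
$$
The forms $z-x(A)$ cancel from the defect, as in Lemma \ref{th:linear}. We
are left with
\begin{equation}\label{eq:defect}
[z^{-2d}]\D_e(\K_R;z,\one)
=(2d-1)\sum_{\max\dir C=i}b_C-\sum_{i\in\dir C}b_C.
\end{equation}
This is positive when $i$ is the largest direction of any of the faces
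$C$, so the recursion fails.
\end{proof}

\begin{example}
The set $R=\{135,235,245,246\}$ is lopsided, so $\K_R$ is linear. It is
not shifted in any order, since it contains $135$ and $246$ but neither
$145$ nor $236$. It is not the set of bases of a matroid, since no element
of $135$ can replace $2$ in $246$.
\end{example}

\begin{corollary}\label{th:positive}
Let $\cN$ be $P_4$, $\cX$, or $\cY$, on $m$ elements. Then $\cN$ is not
linear, and
$$
\sum_e[z^{-m}]\D_e(\cN;z,\one)=m-2.
$$
\end{corollary}
\begin{proof}
In \eqref{eq:defect}, the only face is $C=\cQ$, with $b_C=1$ and $2d=m$.
Each element of the last block contributes $m-2$, and each of the other
$m-2$ elements contributes $-1$.
\end{proof}

\begin{corollary}\label{th:infinite}
For every $r\geq2$ there is an $(r-1)$-dimensional complex on $2r$
vertices that fails \eqref{eq:rec}, although all its proper minors are
linear.
\end{corollary}
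\begin{proof}
Let $R$ be an antipodal pair, and add to $\K_R$ all sets with fewer than
$r$ elements. The recursion fails by Theorem \ref{th:cube} and Lemma
\ref{th:levels}. But $\phi_R=\log(1-u_1\cdots u_r)$ vanishes when any
weight does, so the proper minors of $\K_R$ are linear. The families of
smaller faces are shifted.
\end{proof}

\section{Complexes of dimension two}\label{se:two}

Most of this section shows that a $3$-family avoiding $P_4$, $\cX$, and
$\cY$ splits at every element. Subsection \ref{su:short} uses the three
exclusions to fill certain short cycles of a link. Subsection
\ref{su:proj} shows that these cycles generate the projection of any
boundary. The classification follows in Subsection \ref{su:finish}.

\subsection{Short cycles}\label{su:short}

Until Subsection \ref{su:finish}, $\K$ is a $3$-family with no minor
isomorphic to $P_4$, $\cX$, or $\cY$, and $e$ is fixed. We write $\sim$ for
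adjacency in the graph $G=\K/e$. Different letters denote different
elements of $E-e$. We use ordinary chains, so the weights appear only in
the inner product. The cycle of $G$ through $u,v,\dots$ in this order is
written $\cyc{uv\cdots}$, and it {\em bounds} if it lies in $B_e$.

\begin{lemma}\label{th:rules}
Let $uvw\in\K$, with $u\sim v$ and $v\not\sim w$.
\begin{enumerate}
\item[(a)] If $y\sim v$, then $uvy\in\K$ or $vwy\in\K$.
\item[(b)] If $u\sim w$, and $y$ is adjacent to $v$ and $w$, then
$vwy\in\K$ or both $uvy,uwy\in\K$. In either case $\cyc{uvyw}$ bounds.
\item[(c)] If $y$ is adjacent to $u$ and $v$, and $w$ is not adjacent to
both of $u,y$, then $uvy\in\K$ or both $uwy,vwy\in\K$. In either case
$\cyc{uvy}$ bounds.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, then $y,e,u,w$ is an induced path in $\K/v$. For (b), apply
(a) as stated and with $v,w$ exchanged. For (c), suppose $uvy\notin\K$, so
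that $vwy\in\K$ by (a). If $w\not\sim u$, apply (a) with $u,v$ exchanged.
If $w\not\sim y$, apply (a) with $(v,y,w,u)$ in place of $(u,v,w,y)$.
Either way, $uwy\in\K$.
\end{proof}

We refer to these three statements as rules (a), (b), and (c).

\begin{lemma}\label{th:X}
Let $uvw\in\K$. Suppose $u$ is adjacent to $v,w,y,p$, and the only edges
of $G$ among these four are $vy$ and $yp$. Then $\K$ contains one of $uyp$,
$uvp$, $uwp$, $uwy$, and $\cyc{uvyp}$ bounds.
\end{lemma}
\begin{proof}
Suppose $\K$ contains none of the four triangles. Rule (c) gives
$uvy\in\K$. If $vyp\in\K$, rule (b) would give $uvp$ or $uyp$. If
$ypw\in\K$, rule (c) would give $uyp$ or $uwy$. If $vwy\in\K$ or
$vwp\in\K$, then $e,u,v,y$ or $e,u,v,p$ would be an induced path in $\K/w$.
So the members of $\K$ on $\{u,v,w,y,p\}$ are just $uvw$ and $uvy$.
Numbering $e,u,y,v,p,w$ as $1,\dots,6$ now exhibits $\cX$, a contradiction.

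By rule (c), $\cyc{uvy}$ bounds. If $uvp\in\K$, then $\cyc{uvyp}$ bounds by
rule (b). In the other three cases $\cyc{uyp}$ bounds, directly or by rule
(c), and we add the two cycles.
\end{proof}

\begin{lemma}\label{th:Y}
Let $uvw\in\K$. Suppose $u$ and $y$ are both adjacent to $v,p,w$, and the
only edge of $G$ among these three is $vp$. Then $\cyc{uvyp}$ bounds.
\end{lemma}
\begin{proof}
Suppose not. By rules (c) and (b), $\cyc{uvp}$ and $\cyc{uvyw}$ bound. So
$\cyc{yvp}$ and $\cyc{upyw}$ do not. The first of these excludes $yvp$ from
$\K$, and, by rule (c), also excludes $yvw$, $ypw$, and $vpw$. The second
excludes $upw$, by rule (b).

Rules (b) and (c) for $uvw$ now give $uvy,uwy,uvp\in\K$. Since $uvy\in\K$
and $\cyc{uvyp}$ does not bound, $uyp\notin\K$. For the same reason
$u\sim y$, as otherwise rule (b) would apply to $uvy$. Numbering
$e,u,v,y,w,p$ as $1,\dots,6$ exhibits $\cY$, a contradiction.
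\end{proof}

\subsection{Projecting a boundary}\label{su:proj}

Let $\Pi$ be the orthogonal projection onto $Z_e$, and let
$T\in\K-e$. If $G$ contains all or none of the edges of $T$, then
$\Pi\partial T$ is $\partial T$ or $0$, and so lies in $B_e$. Otherwise,
write $T=uvw$ with $u\sim v$ and $v\not\sim w$. The part $c$ of
$\partial T$ lying in $G$ is a path between $v$ and another vertex $v'$.
Here $v'=w$ if $u\sim w$, and $v'=u$ if $u\not\sim w$.

Since $G$ has no induced $P_4$, it has a {\em cotree} \cite{CLS}. This is
a rooted tree whose leaves are the vertices of $G$, and whose other nodes
have at least two children and are labelled alternately ``join'' and
``union''. Two vertices are adjacent exactly when their lowest common
ancestor is a join node. We identify each node with the set of leaves below
it. Any union of children of one node is a {\em module}: each vertex
outside it is adjacent to all of it or to none of it.

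Let $P\ni v$ and $P'\ni v'$ be children of the lowest common ancestor of $v$
and $v'$. Let $\{v\}=M_0\subset\dots\subset M_h=P$ be the nodes from $v$ up
to $P$. The {\em layers} of $P$, from lowest to highest, are $\{v\}$ and
the sets $M_j\setminus M_{j-1}$. A layer other than $\{v\}$ is either a
{\em join layer}, adjacent to all lower vertices, or a {\em union layer},
adjacent to none. The two kinds alternate. If $h\geq1$, the top layer is a
join layer when $u\sim w$, and a union layer when $u\not\sim w$. In both
cases $u,w\notin P$, with $u$ adjacent to all of $P$ and $w$ to none of it.

Define the layers of $P'$ in the same way. Let $G'$ consist of the edges of
$G$ that meet $P\cup P'$ and do not lie within a single layer.

\begin{lemma}\label{th:support}
The cycle $\Pi\partial T$ is supported on $G'$.
\end{lemma}
\begin{proof}
The orthogonal complement of $Z_e$ in $C(G)$ consists of the chains
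$$
\nabla f=\sum_{ij\in G}x_ix_j(f(j)-f(i))[ij].
$$
So $\Pi\partial T=\Pi c=c-\nabla f$, for any $f$ with
$\partial\nabla f=\partial c$. This equation reads $Mf=g$, where
$(Mf)(i)=\sum_{j\sim i}x_j(f(i)-f(j))$ and
$g=\pm(1_v/x_v-1_{v'}/x_{v'})$.

Let $U$ be the space of functions that are constant on each layer, vanish
outside $P\cup P'$, and satisfy $\sum x_if(i)=0$. The layers and $P\cup P'$
are modules, so $MU\subseteq U$. Also $g\in U$, and $M$ is self-adjoint for
the inner product $\sum x_if(i)f'(i)$. We may therefore choose $f\in U$.
Then both $c$ and $\nabla f$ are supported on $G'$.
\end{proof}

\begin{lemma}\label{th:square}
Let $p\in P-v$ and $y\sim p$, where $y\neq u$, and $y$ is either outside
$P$ or in a higher layer than $p$. Then $y\sim v$, and $\cyc{uvyp}$ bounds.
\end{lemma}
\begin{proof}
Some node contains $v$ and $p$ but not $y$, so $y\sim v$.

{\em Case 1: $u\sim w$.} If $y\notin P$, then $y$ lies outside the module
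$P\cup P'$, so $y\sim w$. Lemma \ref{th:X} now covers the case $y\in P$,
$p\not\sim v$, and Lemma \ref{th:Y} covers the case $y\notin P$, $p\sim v$.
In the two remaining cases, suppose that $\cyc{uvyp}$ does not bound.

Let $y\in P$ and $p\sim v$. Then $p$ and $y$ lie in join layers, and we
choose $n$ in a union layer between them. Since $\cyc{uvy}$ bounds by rule
(c), $\cyc{uyp}$ does not. So $uyp\notin\K$, and rule (c) shows first that
$uwy,uwp\notin\K$, and then that $uvy,uvp\in\K$. Lemma \ref{th:Y}, with $n$
in place of $w$ and with $v,p$ in either order, gives $uvn,upn\notin\K$.
Lemma \ref{th:X}, with $n$ in place of $p$, then gives $uyn\in\K$ or
$uwn\in\K$. So $p,v,y,n$ or $p,v,w,n$ is an induced path in $\K/u$, a
contradiction.

Let $y\notin P$ and $p\not\sim v$. Choose $n$ in the top layer of $P$, so
that $n$ is adjacent to $v$ and $p$. By rule (b) and Lemma \ref{th:Y}, the
cycles $\cyc{uvyw}$ and $\cyc{uvyn}$ bound. Hence none of $\cyc{uvyp}$,
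$\cyc{uwyp}$, $\cyc{unyp}$ bounds. Rule (b) gives $uvp,uwp\notin\K$, and
Lemma \ref{th:Y}, with $n$ in place of $v$, gives $uwn\notin\K$. Now
$uvn\in\K$ by rule (c), and $unp\in\K$ by Lemma \ref{th:X}, with $n$ in
place of $y$. So $w,v,n,p$ is an induced path in $\K/u$, again a
contradiction.

{\em Case 2: $u\not\sim w$ and $uwp\in\K$.} If $y\sim u$, then $\cyc{uvy}$
and $\cyc{upy}$ both bound, by rule (c). If $y\not\sim u$ and $\K$ contains
$uvy$ or $upy$, then rule (b) applies to that triangle. Otherwise, rule (a)
gives $vwy,pwy\in\K$, and $\cyc{uvyp}$ bounds the cone with apex $w$.

{\em Case 3: $u\not\sim w$ and $uwp\notin\K$.} Rule (a), with $u,v$
exchanged, gives $uvp\in\K$. If $p\not\sim v$, we are done by rule (b). If
$p\sim v$, then $p$ lies in a join layer, which is not the top one. Choose
$n$ in the next layer. It is adjacent to $u$ and $y$, and to neither $v$ nor
$p$. If $\K$ contains $uvn$ or $upn$, we are done by Lemma \ref{th:Y}.
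Otherwise, rule (a) gives $uwn\in\K$, and $p,v,w,n$ is an induced path in
$\K/u$, which is impossible.
\end{proof}

\begin{proposition}\label{th:splits}
The family $\K$ splits at $e$.
\end{proposition}
\begin{proof}
By Lemma \ref{th:support}, it suffices to show that every cycle of $G'$
bounds. We do so by finding a tree such that each edge of $G'$ is congruent
modulo $B_e$ to a chain in the tree. Let $N$ be the set of vertices outside
$P\cup P'$ that are adjacent to it.

Suppose $u\sim w$, so that $u\in N$. Take the tree with edges $up$ for
$p\in P\cup P'$, and $vy$ for $y\in N-u$. Lemma \ref{th:square} also applies
to $P'$, with $v,w$ exchanged. It reduces every edge of $G'$ to tree edges
and edges of the forms $vy$ and $wy$. The edges $vy$ with $y\in P$, and $wy$
with $y\in P'$, reduce to the tree by rule (c). The edges $wy$ with
$y\in N-u$ do so by rule (b).

Suppose $u\not\sim w$, so that $u\in P'$. Take the tree with edges $up$ for
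$p\in P$, and $vy$ for $y\in P'\cup N$. Lemma \ref{th:square} also applies
to $P'$, with $u,v$ exchanged. It reduces every edge of $G'$ to edges
meeting $\{u,v\}$. Any such edge outside the tree lies in a triangle
$\cyc{uvy}$ whose other two edges are in the tree, and this triangle bounds
by rule (c).
\end{proof}

\subsection{The classification}\label{su:finish}

\begin{proposition}\label{th:excluded}
Let $\K$ be a $k$-family with $k\leq3$ or $\abs E-k\leq3$. Then $\K$ is
linear if and only if it has no minor isomorphic to $P_4$, $\cX$, or $\cY$.
\end{proposition}
\begin{proof}
The condition is necessary, by Lemma \ref{th:linear} and Corollary
\ref{th:positive}. For sufficiency, first let $k\leq3$. The condition passes
to minors, so by Theorem \ref{th:split} we need only show that $\K$ splits at
each $e$. For $k\leq1$ this is clear, since $\dim\Lambda^{k-1}\leq1$. For
$k=3$ it is Proposition \ref{th:splits}.

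Let $k=2$, and let $N$ be the set of neighbors of $e$. Suppose some edge $uw$
of $\K-e$ has $u\in N$ and $w\notin N$. Every other $y\in N$ is adjacent to
$u$ or $w$, since $y,e,u,w$ is not an induced path. So $N$ lies in one
component of $\K-e$, and $Z_e\subseteq B_e$. If there is no such edge, the
boundary of each edge of $\K-e$ lies in $Z_e$ or is orthogonal to it. Either
way, $\K$ splits.

For $\abs E-k\leq3$, pass to $\K^*=\{E\setminus F\colon F\in\K\}$. The Hodge
star exchanges $\delta\partial$ and $\partial\delta$, so $L(\K^*)$ is similar
to $x(E)-L(\K)$ by \eqref{eq:clifford}. Thus $\K^*$ is linear exactly when $\K$
is. This duality exchanges deletion and contraction. It also takes each of
$P_4$, $\cX$, $\cY$ to an isomorphic family, as one sees by reversing the order
of the ground set.
\end{proof}

\begin{proposition}\label{th:seven}
If a $k$-family satisfies the spectral recursion, for any $k$, then all its
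minors on at most seven elements are linear. In particular, none is isomorphic
to $P_4$, $\cX$, or $\cY$.
\end{proposition}
\begin{proof}
Suppose the smallest non-linear minor of the family $\K$ has $m\leq7$ elements.
Proposition \ref{th:excluded} applies to every family on $m$ elements. By
minimality, each non-linear minor of this size is therefore itself one of
$P_4$, $\cX$, $\cY$. Sum Lemma \ref{th:local} over $e$. By Lemma
\ref{th:linear} and Corollary \ref{th:positive},
$$
\sum_e[z^{-m}]\D_e(\K;z,\one)
=(m-2)\cdot\#\{\text{non-linear minors on $m$ elements}\}>0,
$$
contrary to the recursion.
\end{proof}

\begin{theorem}\label{th:main}
For a simplicial complex $\Delta$ of dimension at most two, the following are
equivalent.
\begin{enumerate}
\item $\Delta$ satisfies the spectral recursion \eqref{eq:rec}.
\item Neither the graph of $\Delta$ nor any vertex link has an induced $P_4$,
and there are no six vertices on which the triangles of $\Delta$ are exactly a
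copy of $\cX$ or of $\cY$.
\item $\Delta$ is linear.
\end{enumerate}
When these hold, $\Delta$ and all its iterated deletions and contractions are
Laplacian integral and satisfy \eqref{eq:rec}.
\end{theorem}
\begin{proof}
Condition (2) says that no $\Delta^k$ has $P_4$, $\cX$, or $\cY$ as a minor. So
(1) implies (2) by Lemma \ref{th:levels} and Proposition \ref{th:seven}, and (2)
implies (3) by Proposition \ref{th:excluded}. Lemmas \ref{th:levels} and
\ref{th:linear} give the rest.
\end{proof}

\section{Higher dimensions}\label{se:higher}

By Proposition \ref{th:seven}, the recursion is also equivalent to linearity for
all complexes on at most seven vertices. The same equivalence holds for flag
complexes, whose faces are the cliques of a graph.

\begin{corollary}\label{th:flag}
A flag complex of any dimension satisfies \eqref{eq:rec} if and only if its graph
has no induced $P_4$. In that case it is linear.
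\end{corollary}
\begin{proof}
The condition is necessary, by Lemma \ref{th:levels} and Proposition
\ref{th:seven}. If it holds, the cotree builds the complex from single vertices by
joins and disjoint unions. Joins preserve linearity, because the weighted Laplacian
$\partial\partial^*+\partial^*\partial$ of a join is $L\otimes I+I\otimes L'$, where
$L,L'$ are those of the factors. For a disjoint union, $L(\Delta^k)$ is a direct sum
when $k\geq2$, and all families with $k\leq1$ are linear.
\end{proof}

These results, together with Theorem \ref{th:cube}, suggest the following.

\begin{conjecture}\label{conj}
Every simplicial complex that satisfies the spectral recursion is linear.
\end{conjecture}

With Theorem \ref{th:split}, this would answer Duval's question in all dimensions.
By Lemma \ref{th:local}, it would be enough to show that
$\sum_e[z^{-m}]\D_e(\cN;z,\one)>0$ for every non-linear family $\cN$ on $m$ elements
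whose proper minors are linear. We have proved this for $k$-families with $k\leq3$ or
$m-k\leq3$, and, by \eqref{eq:defect}, for those of the form $\K_R$. The first case
left open is that of $4$-families on eight elements.

\end{document}
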